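\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ug}{\mathbf u}
\newcommand{\wg}{\mathbf w}
\newcommand{\nn}{\mathbf n}
\newcommand{\eg}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Gio}{\Gamma_{i,o}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Global solutions and closing rates for a fluid--structure system driven by the pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-dimensional Navier--Stokes fluid fills a channel whose upper wall is a clamped, damped beam. The total pressure is prescribed at both ends. We prove that strong solutions are global and free of contact for data of any size. For a constant suction $P$ we find two thresholds $P_1<P_2$ and determine the behaviour of every solution when $P\le P_2$. Below $P_1$ the solution converges exponentially to an open channel. The minimal gap decays like $t^{-2/3}$ at $P_1$, like $t^{-2}$ between the thresholds, and like $t^{-1}$ at $P_2$. In the first two cases the leading constant is explicit and independent of the initial data.
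\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting of the problem}
Fix $L,\nu,\alpha,\gamma>0$ and $\beta\ge0$. If $\eta$ is the displacement of the beam and $h=1+\eta$ its height, the fluid occupies
\[
\Omega(t)=\{(x,y)\mid 0<x<L,\ 0<y<h(x,t)\}.
\]
The inlet and the outlet form $\Gio=\{0,L\}\times(0,1)$. With $\sigma(\ug,p)=-pI+\nu(\nabla\ug+\nabla\ug^T)$ and $\mathbf N=(-h_x,1)$, the system is
\begin{equation}\label{main}
\begin{aligned}
&\ug_t+(\ug\cdot\nabla)\ug-\operatorname{div}\sigma(\ug,p)=0,\quad \operatorname{div}\ug=0\ \text{ in }\Omega(t),\\
&\ug=\eta_t\eg_2\ \text{ on }\{y=h\},\qquad \ug=0\ \text{ on }\{y=0\},\\
&u_2=0\ \text{ and }\ p+\tfrac12|\ug|^2=\Theta\ \text{ on }\Gio,\\
&\eta_{tt}-\beta\eta_{xx}-\gamma\eta_{txx}+\alpha\eta_{xxxx}=\psi:=-\eg_2\cdot\sigma(\ug,p)\mathbf N|_{y=h},\\
&\eta=\eta_x=0\ \text{ at }x=0,L,\qquad (\ug,\eta,\eta_t)(0)=(\ug^0,\eta_1^0,\eta_2^0).
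\end{aligned}
\end{equation}
The total pressure $\Theta$ is given. We are interested in the minimal gap $m(t)=\min_xh(x,t)$.

Casanova \cite{Cas} proved that \eqref{main}, with $\Theta=0$, has a unique local strong solution for initial data of any size, and asked whether this solution is global. Weak solutions up to contact for a pressure-driven channel had been constructed by Muha and \v Cani\'c \cite{MC}. For an unforced periodic channel, global existence and absence of contact are due to Grandmont and Hillairet \cite{GH}. Liu \cite{Liu} recently removed the damping in the periodic setting, with a lower bound on $m(t)$ that decays exponentially. With slip on the walls, Tawri and Ward \cite{TW} showed that contact can occur in finite time.

These works leave open how fast a channel with no-slip walls can close. For a rigid disk, collision is excluded in \cite{Hil}, and a rate of approach is predicted by the classical lubrication drag (see \cite{JO}). For elastic sheets, the approach to a wall has been studied formally and numerically on thin-film models, for instance in \cite{CM}. In \eqref{main} the shape of the narrow region is itself unknown. It might split into several necks enclosing pockets of fluid, and the energy alone does not prevent this.

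\subsection{Main results}
Theorem \ref{global} states that strong solutions of \eqref{main} are global for arbitrary initial data and arbitrary $\Theta$. This answers the question of \cite{Cas}. If the pressure and the energy are bounded, which is the case for every constant $\Theta$, it also gives
\begin{equation}\label{introbounds}
\int_0^L\frac{dx}{h(x,T)}\le CT,\qquad \Big(\frac1T\int_0^T\frac{dt}{m(t)^{4}}\Big)^{1/4}\le CT^2\qquad(T\ge1).
\end{equation}

Our principal result is Theorem \ref{rates}. It concerns a constant suction $\Theta=-P$ and provides thresholds $0<P_1<P_2$ such that \emph{every} strong solution behaves as follows:
\[
\begin{array}{ll}
P<P_1:&\inf m>0,\ \text{with exponential convergence to equilibrium},\\[1mm]
P=P_1:&m(t)\sim\dfrac2\kappa\Big(\dfrac{\pi\nu}{kt}\Big)^{2/3},\\[3mm]
P_1<P<P_2:&m(t)\sim\dfrac{72\pi^2\nu^2}{F^2\kappa^3\,t^2},\\[3mm]
P=P_2:&c/t\le m(t)\le C/t\quad(t\ge1).
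\end{array}
\]
Here $F$ is the limiting contact force, $\kappa$ the limiting curvature at the contact point, and $k$ the stiffness of the beam at its midpoint. For $\beta=0$,
\[
P_1=\frac{384\alpha}{L^4},\quad P_2=3P_1,\quad F=\frac{(P-P_1)L}2,\quad \kappa=\frac{(P_2-P)L^2}{48\alpha},\quad k=\frac{192\alpha}{L^3}.
\]
The first case contains the system of \cite{Cas}. The third shows that both exponents in \eqref{introbounds} are optimal.

Two questions remain open. For $P>P_2$ we prove that $m(t)\to0$, but we do not find the limit shape or the exact rate. For general bounded pressure and energy, our bound at each individual time is $m(t)\ge ct^{-3}$, and we reach the optimal exponent $2$ only in the mean.

Section 2 fixes the framework and describes the method. The gap is bounded from below in Section 3, and the solution is continued in Section 4. Section 5 treats constant pressure. The steady beam equation is studied in the appendix.

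\section{Plan of the paper}
\subsection{Strong solutions and energy}
We write $\|\cdot\|$ for $L^2$ norms. Spatial integrals with no domain indicated are over the beam. We assume $\Theta\in L^2_{\rm loc}([0,\infty);H^{1/2}(\Gio))$. The initial data are \emph{admissible} if
\[
\eta_1^0\in H^3\cap H^2_0(0,L),\quad \min(1+\eta_1^0)>0,\quad \eta_2^0\in H^1_0(0,L),\quad \ug^0\in H^1(\Omega(0)),
\]
and if $\ug^0$ is divergence free and satisfies the boundary conditions on the velocity in \eqref{main}. Set $H^{i,j}=L^2(0,T;H^i)\cap H^j(0,T;L^2)$. A solution is \emph{strong} on $[0,T]$ if $\eta\in H^{4,2}$, $\min h>0$, and, in the variables $(x,y/h)$, $\ug\in H^{2,1}$ and $p\in L^2(0,T;H^1)$.

\begin{thm}[{\cite[Section 4.2]{Cas}}]\label{local}
For admissible data, \eqref{main} has a strong solution on some interval $[0,T]$, and strong solutions are unique.
\end{thm}

This is stated in \cite{Cas} for $\Theta=0$. The linear estimate of \cite[Section 3.4]{Cas} already allows any pressure datum in $L^2(0,T;H^{1/2}(\Gio))$. Thus $\Theta$ only adds a fixed term to the contraction mapping used there, and the proof applies with a larger ball.

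Define
\begin{gather*}
a(v,b)=\int(\alpha v_{xx}b_{xx}+\beta v_xb_x),\qquad K=\tfrac12\|\ug\|^2+\tfrac12\|\eta_t\|^2,\\
E=K+\tfrac12a(\eta,\eta),\qquad D=\nu\|\nabla\ug\|^2+\gamma\|\eta_{tx}\|^2 .
\end{gather*}
Differentiating $u_1(x,h)=0$ and using incompressibility gives $\partial_y\ug\cdot\mathbf N=0$ on the beam, so that $\psi=p-\nu\mathbf N\cdot\nabla u_2$. Also $\partial_xu_1=0$ on $\Gio$. Let $b\in H^2_0$, and let $\wg\in H^1(\Omega(t))$ be divergence free, with $\wg=b\eg_2$ on the beam, $\wg=0$ on the bottom and $w_2=0$ on $\Gio$. Green's formula yields
\begin{equation}\label{weak}
\int_{\Omega(t)}\big[(\ug_t+(\ug\cdot\nabla)\ug)\cdot\wg+\nu\nabla\ug:\nabla\wg\big]+\int(\eta_{tt}b+\gamma\eta_{tx}b_x)+a(\eta,b)+\int_{\Gio}p\,\wg\cdot\nn=0 .
\end{equation}
The choice $(\wg,b)=(\ug,\eta_t)$ gives $E'+D=-\int_{\Gio}\Theta\,\ug\cdot\nn$. Extend $u_1$ by zero above the beam and use the trace theorem in $(0,L)\times(0,1)$. We obtain
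\begin{equation}\label{energy}
E(t)+\frac12\int_0^tD\le E(0)+C(L,\nu)\int_0^t\|\Theta\|^2 .
\end{equation}
If $\Theta=-P$ is constant, then $(E+P\int\eta)'=-D$. In that case $E$ is bounded and $D$ is integrable in time.

\subsection{Equilibria}\label{equil}
Let $\cA=\alpha\partial_x^4-\beta\partial_x^2$, and let $H_P$ solve
\[
\cA H_P=-P\ \text{ in }(0,L/2),\qquad H_P(0)=1,\quad H_P'(0)=H_P(L/2)=H_P'(L/2)=0 .
\]
Set
\[
F=-2\alpha H_P'''(L/2),\qquad \kappa=H_P''(L/2),\qquad k=\min\{a(b,b)\mid b\in H^2_0,\ b(L/2)=1\}.
\]
We show in the appendix that $F$ and $\kappa$ are affine in $P$, respectively increasing and decreasing. Their respective zeros $P_1$ and $P_2$ satisfy $0<P_1<P_2$.

For $P\le P_1$, define $h_*$ by $h_*-1\in H_0^2$ and $\cA h_*=-P$. For $P_1\le P\le P_2$, let $h_*$ be the extension of $H_P$ that is symmetric about $L/2$. The definitions agree at $P_1$. The function $h_*$ is positive if $P<P_1$. Otherwise it is positive except at $L/2$. In all cases $\cA h_*=-P+F_+\delta_{L/2}$, where $F_+=\max(F,0)$.

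\subsection{Method}
The flux $q=\int_0^hu_1\,dy$ satisfies $h_t+q_x=0$. Lubrication theory relates it to the pressure by $12\nu q=-h^3p_x$. Lemma \ref{reynolds} is a weak form of this relation, with a remainder that stays controlled as the gap closes. We use the stream function of \cite{GH} with a general profile $g(x,t)$, as is also done in \cite{Liu}. The choice $g=h_x$ comes from \cite{GH}. It produces the derivative of
\[
J=J(h)=\int\frac{dx}h,
\]
which is the thin-film entropy of \cite{BF}.

For constant pressure, we use the positivity of $J$ to rule out limit shapes with pockets. The constants in the closing laws are then those predicted by the formal balance $3\sqrt2\pi\nu(\kappa m)^{-3/2}m'=-(F+km)$, whose left side is the drag on a rigid cylinder. We do not derive this equation. We bound $m$ from below through $J$, and from above through an inequality between energy and dissipation that holds on most unit time intervals. The two bounds have the same constant.

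\section{Distance estimate}
In this section the solution is strong on $[0,T]$ and $E\le E_*$ there. The constants $C$ and $1/c$ are bounded by polynomials in $E_*$ that depend only on $L,\nu,\alpha,\beta,\gamma$. In particular they are independent of $T$ and $\min h$.

\subsection{A Reynolds equation with remainder}
The functions $h$ and $h_x$ are bounded by $C$. Since $\int h_x^4/h^2=3\int h_x^2h_{xx}/h$, we have
\begin{equation}\label{slope}
\int\frac{h_x^4}{h^2}+\int\frac{h_x^2}h\le C .
\end{equation}
Set $\mathsf d(x)^2=\int_0^h|\nabla\ug|^2dy$ and $\mathsf e(x)=\int_0^h|\ug|^2dy$. Then $|\ug|\le h^{1/2}\mathsf d$, so that $h_t^2\le h\mathsf d^2$ and $\mathsf e\le h^2\mathsf d^2$. From $q=-\int_0^h(y-h/2)\partial_yu_1\,dy$ we get $12q^2\le h^3\mathsf d^2$.

Extended by $\eta_t\eg_2$ above the beam, $\ug$ has $H^1$ norm at most $CD^{1/2}$ on a fixed rectangle. The trace and Ladyzhenskaya inequalities on this rectangle give
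\begin{equation}\label{basic}
K+\sup_x\mathsf e\le CD,\qquad \|\ug\|_{L^4}^2\le CD^{1/2}.
\end{equation}
Introduce the norms
\[
\|g\|_h^2=12\nu\int\frac{g^2}{h^3},\qquad \cN(g)=\|g\|_{H^2}+\|h^{-1/2}g\|_{L^\infty}.
\]
As $q^2\le h\mathsf e$ and $q_{xx}=-\eta_{tx}$, we have
\begin{equation}\label{flux}
\|q\|_h\le D^{1/2},\qquad \cN(q)\le CD^{1/2}.
\end{equation}

\begin{lem}\label{reynolds}
Let $g\in H^1(0,T;H^1)$ with $b:=-g_x\in L^2(0,T;H^2_0)$. Set
\[
\chi(z)=3z^2-2z^3,\quad \varphi=g\,\chi(y/h),\quad \wg=(\varphi_y,-\varphi_x),\quad \cM(g)=\int_{\Omega(t)}\ug\cdot\wg+\int\eta_tb .
\]
Then $|\cM(g)|\le CK^{1/2}(\|g\|_{H^1}+\|h^{-1/2}g\|)$ and
\[
\Big|\frac d{dt}\cM(g)+a(\eta,b)+12\nu\int\frac{qg}{h^3}+\int_{\Gio}\Theta\,\wg\cdot\nn\Big|\le CD^{1/2}\big(\cN(g)+\|g_t\|\big)+CD\|g\|_{H^1}.
\]
\end{lem}

\begin{proof}
The first bound follows from $|\wg|\le C(|g_x|+|g|/h)$. Since $g_x=h_x=0$ at both ends, $\varphi_x=0$ on $\Gio$, and $(\wg,b)$ can be used in \eqref{weak}. By the transport theorem, the quantity to be estimated equals
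\begin{multline*}
\int_{\Omega(t)}\ug\cdot\wg_t+\int_{\Omega(t)}((\ug\cdot\nabla)\wg)\cdot\ug-\nu\Big(\int_{\Omega(t)}\nabla\ug:\nabla\wg-12\int\frac{qg}{h^3}\Big)\\
-\frac12\int_{\Gio}u_1^2\,\wg\cdot\nn+\int\eta_{tx}(g_t+\gamma g_{xx}).
\end{multline*}
The last two terms satisfy the required bound by \eqref{basic} and the definition of $D$. The first one equals
\[
\int_{\Omega(t)}(\partial_xu_2-\partial_yu_1)\varphi_t+\int\eta_th_xg_t,
\]
and $\|\varphi_t\|^2\le C\int(hg_t^2+g^2h_t^2/h)\le C(\|g_t\|^2+D\|g\|_{L^\infty}^2)$.

For the other two terms, \eqref{slope} gives
\[
\|\varphi_{xx}\|^2\le C\int\Big[hg_{xx}^2+g_x^2\frac{h_x^2}h+\frac{g^2}h\Big(h_{xx}^2+\frac{h_x^4}{h^2}\Big)\Big]\le C\cN(g)^2 .
\]
We have $\nabla\ug:\nabla\wg=\partial_yu_1\varphi_{yy}+2\partial_xu_1\varphi_{xy}-\partial_xu_2\varphi_{xx}$. Since $u_1=0$ on both walls and $\varphi_{xy}=0$ on $\Gio$,
\[
\int_{\Omega(t)}\partial_yu_1\varphi_{yy}=12\int\frac{qg}{h^3},\qquad \int_{\Omega(t)}\partial_xu_1\varphi_{xy}=\int_{\Omega(t)}\partial_yu_1\varphi_{xx}.
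\]
So the viscous remainder is at most $CD^{1/2}\cN(g)$.

In the convective term, $\varphi_{xx}$ contributes at most $\|\ug\|_{L^4}^2\|\varphi_{xx}\|\le CD^{1/2}\cN(g)$. The derivatives $\varphi_{xy}$ and $\varphi_{yy}$ contribute at most $C\int\mathsf e\,(|g|/h^2+|g_x|/h)$. This is bounded by $CD\|g\|_{H^1}$, because $\mathsf e\le h^2\mathsf d^2$ and $\mathsf e\le CD^{1/2}h\mathsf d$.
\end{proof}

\subsection{Lower bounds for the gap}
The beam is clamped, so there is $r\in[c,L/8]$ such that $h\ge1/2$ within distance $3r$ of the ends. Fix $\theta\in C_c^\infty(r,L-r)$ with $0\le\theta\le1$, $\|\theta\|_{C^3}\le C$, and $\theta=1$ on $I=[2r,L-2r]$. For $v\in H^3$ set $S(v)^2=\int\theta v_{xxx}^2$ and
\begin{equation}\label{Q}
\begin{aligned}
Q(v)&=\int\big[\alpha v_{xxx}(\theta v_x)_{xx}+\beta v_{xx}(\theta v_x)_x\big]\\
&=\alpha S(v)^2-\alpha\int(2\theta''v_{xx}^2+\theta'''v_xv_{xx})+\beta\int v_{xx}(\theta v_x)_x .
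\end{aligned}
\end{equation}
Thus $Q-\alpha S^2$ is a continuous quadratic form on $H^2$.

\begin{lem}\label{distance}
The function $\cM=\cM(\theta h_x)$ satisfies $|\cM|\le CK^{1/2}$ and
\begin{equation}\label{entropy}
\big|(6\nu J+\cM)'+Q(h)\big|\le CD^{1/2}(1+S(h))+CD .
\end{equation}
With $\Lambda=1+T+J(0)+\int_0^T\|\Theta\|^2$ we have
\begin{equation}\label{gap}
\sup_{[0,T]}J+\int_0^TS(h)^2\le C\Lambda,\qquad \inf_{[0,T]}m\ge c\Lambda^{-3},\qquad \int_0^Tm^{-4}\le C\Lambda^9 .
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{reynolds} with $g=\theta h_x$. Then $a(\eta,b)=Q(h)$, the boundary term vanishes, $\|g_t\|\le CD^{1/2}$, and $\|g\|_{H^1}+\|h^{-1/2}g\|\le C$. At a positive maximum of $g^2/h$ we have $gh_x=2hg_x$, hence $g^2/h=2\theta g_x$. Therefore
\[
\cN(g)\le C(1+\|g\|_{H^2})\le C(1+S(h)).
\]
Moreover $J'=2\int qh_x/h^3+q(L)-q(0)$, and $h\ge1/2$ where $\theta\ne1$. Thus $12\nu\int qg/h^3=6\nu J'+O(D^{1/2})$, which proves \eqref{entropy}. Young's inequality and \eqref{energy} give the first bound in \eqref{gap}.

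Suppose that $m=h(x_0)<1/2$. Then $h\le m+C|x-x_0|^{3/2}$, so $J\ge cm^{-1/3}$. By interpolation, we also have $h\le m+C(1+S(h))^{1/2}|x-x_0|^2$ on $I$. Hence $J\ge cm^{-1/2}(1+S(h))^{-1/4}$, that is, $m^{-4}\le CJ^8(1+S(h))^2$. The other two bounds follow.
\end{proof}

\section{Global strong solutions}
\subsection{Linear estimates}
We use the following result of \cite[Section 3]{GH}. Let $h$ be periodic with $\|h\|_{H^2}+\|1/h\|_{L^\infty}\le R$. Let $(\ug,p_1)\in H^2\times H^1$ be a periodic solution of
\[
-\nu\Delta\ug+\nabla p_1=\mathbf f,\quad \operatorname{div}\ug=0,\quad \ug|_{y=0}=0,\quad \ug|_{y=h}=v\eg_2,
\]
where $v$ and $p_1$ have mean zero. Then
\begin{equation}\label{stokes}
\|\ug\|_{H^2}+\|p_1\|_{H^1}\le C(R)(\|\mathbf f\|+\|v\|_{H^2}).
\end{equation}
This remains true if $h-1,v\in H_0^2$ and periodicity is replaced by $u_2=p_1=0$ on $\Gio$. To see this, use the reflection of \cite{Cas}: extend $h,u_1,f_1$ evenly and $v,u_2,p_1,f_2$ oddly. Since $\partial_xu_1=0$ on $\Gio$, the result is a $2L$-periodic solution in $H^2\times H^1$.

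Next, the damped beam generates an analytic semigroup on $H^2_0\times L^2$, with domain $(H^4\cap H^2_0)\times H^2_0$ (see \cite{CT}). It therefore has maximal $L^2$ regularity.

\begin{lem}\label{beam}
Let $\eta\in H^{4,2}$ solve the clamped beam equation with load $\psi\in L^2(t_0,T;H^{1/2})$, where $T-t_0\le\tau\le1$. For every $\varepsilon>0$,
\[
\int_{t_0}^T\big(\|\eta\|_{H^4}^2+\|\eta_t\|_{H^2}^2\big)\le C\|(\eta,\eta_t)(t_0)\|_{H^3\times H^1}^2+(C\varepsilon^2+C_\varepsilon\tau^2)\int_{t_0}^T\|\psi\|_{H^{1/2}}^2 .
\]
\end{lem}

\begin{proof}
Let $\psi_1$ be the projection of $\psi$ on the first few clamped eigenfunctions of $\cA$. The embedding $H^{1/2}\subset L^2$ is compact, so with enough of them $\|\psi-\psi_1\|\le\varepsilon\|\psi\|_{H^{1/2}}$ and $\|\psi_1\|_{H_0^2}\le C_\varepsilon\|\psi\|$. Use maximal regularity for the initial data and for $\psi-\psi_1$. The source $(0,\psi_1)$ lies in the domain of the generator, and Duhamel's formula in that space gives the factor $\tau^2$.
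\end{proof}

\subsection{Continuation}
\begin{thm}\label{global}
For all admissible data and all $\Theta\in L^2_{\rm loc}([0,\infty);H^{1/2}(\Gio))$, system \eqref{main} has a unique solution that is strong on every interval $[0,T]$. It satisfies \eqref{energy} and \eqref{gap}, with $C$ and $1/c$ bounded by polynomials in $\sup_{[0,T]}E$.
\end{thm}

\begin{proof}
Assume that the maximal time $T_*$ is finite. By \eqref{energy} and \eqref{gap}, $E$, $1/m$ and $\int D$ are bounded on $[0,T_*)$. Let $t_0<T<T_*$, with $\tau=T_*-t_0\le1$ and $\delta=\int_{t_0}^{T_*}D$. Below, $C$ is independent of $t_0$ and $T$, and $C_0$ is independent of $T$.

Extend $\Theta$ to a function in $L^2(0,T_*;H^1((0,L)\times(0,\infty)))$ and set $p_1=p+\frac12|\ug|^2-\Theta$. Then $p_1=0$ on $\Gio$ and
\[
\ug_t-\nu\Delta\ug+\nabla p_1=\mathbf f:=\tfrac12\nabla|\ug|^2-(\ug\cdot\nabla)\ug-\nabla\Theta .
\]
Define the finite quantities
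\begin{gather*}
X^2=\sup_{[t_0,T]}D+\int_{t_0}^T(\|\ug_t\|^2+\|\eta_{tt}\|^2),\qquad Y^2=\int_{t_0}^T(\|\ug\|_{H^2}^2+\|p_1\|_{H^1}^2),\\
Z^2=\int_{t_0}^T(\|\eta\|_{H^4}^2+\|\eta_t\|_{H^2}^2).
\end{gather*}

\emph{Step 1: Stokes and beam estimates.} By interpolation and the trace inequality, $\|\,|\ug||\nabla\ug|\,\|^2$ and $\int|\eta_t||\nabla\ug(x,h)|^2dx$ are at most $CD\|\ug\|_{H^2}$. Their time integrals are therefore at most $C\delta^{1/2}XY$. Estimate \eqref{stokes}, Lemma \ref{beam} and the trace theorem give
\begin{align}
Y^2&\le C_0+C(X^2+Z^2+\delta^{1/2}XY),\label{eY}\\
Z^2&\le C_0+(C\varepsilon^2+C_\varepsilon\tau^2)(C_0+Y^2+\delta^{1/2}XY).\label{eZ}
\end{align}

\emph{Step 2: time derivatives.} For almost every $t$, with traces taken on the beam,
\begin{gather*}
\int_{\Omega(t)}\ug_t\cdot\nabla p_1=\int p_1\eta_{tt},\\
\frac12\frac d{dt}\|\nabla\ug\|^2=-\int_{\Omega(t)}\Delta\ug\cdot\ug_t+\int(\mathbf N\cdot\nabla)\ug\cdot(\eta_{tt}\eg_2-\eta_t\partial_y\ug)+\frac12\int\eta_t|\nabla\ug|^2 .
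\end{gather*}
To get the first identity, differentiate $\int_{\Omega(t)}\ug\cdot\nabla f=\int f(x,h)\eta_t$ for smooth $f(x,y)$ vanishing at $x=0,L$, and use density. The second follows from the transport theorem and Green's formula once $\ug$ is mollified in time in the variables $(x,y/h)$. The mollification preserves $u_2=\partial_xu_1=0$ on $\Gio$. All terms pass to the limit because $\ug\in H^{2,1}$ and $\eta_{tt}\in L^2(L^2)$.

Multiplying the equation by $\ug_t$ now gives
\[
\|\ug_t\|^2+\frac\nu2\frac d{dt}\|\nabla\ug\|^2+\int\big(\psi+\tfrac12\eta_t^2-\Theta\big)\eta_{tt}\le\|\mathbf f\|\|\ug_t\|+C\int|\eta_t||\nabla\ug|^2 .
\]
Replace $\psi$ using the beam equation. Since $\|\eta_t^2\|^2\le CD$ and $\sup\|\eta_{tx}\|^2\le C_0+2XZ$, we obtain
\begin{equation}\label{eX}
X^2\le C_0+C(Z^2+\delta^{1/2}XY).
\end{equation}

\emph{Step 3: conclusion.} Choose $\varepsilon$ small, and then $t_0$ close to $T_*$. Inequalities \eqref{eY}--\eqref{eX} bound $X,Y,Z$ independently of $T$. The solution is thus strong on $[0,T_*]$. In the variables $(x,y/h)$, $(\ug,\eta,\eta_t)$ is continuous up to $T_*$ in $H^1\times H^3\times H^1_0$, and its value at $T_*$ is admissible. Theorem \ref{local} extends the solution beyond $T_*$, a contradiction.
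\end{proof}

\section{Constant pressure}
Set
\[
m_*=\frac2\kappa\Big(\frac{\pi\nu}k\Big)^{2/3}\ \text{ if }P=P_1,\qquad m_*=\frac{72\pi^2\nu^2}{F^2\kappa^3}\ \text{ if }P_1<P<P_2 .
\]

\begin{thm}\label{rates}
Let $\Theta=-P$ with $P\in\mathbb R$, and take any admissible data. If $P\le P_2$, then $K(t)+\|h(t)-h_*\|_{H^2}^2\to0$ as $t\to\infty$. Furthermore:
\begin{enumerate}
\item[(i)] if $P<P_1$, this convergence is exponential and $\inf_tm(t)>0$;
\item[(ii)] if $P=P_1$, then $t^{2/3}m(t)\to m_*$;
\item[(iii)] if $P_1<P<P_2$, then $t^2m(t)\to m_*$ and $J(t)/t\to F\kappa/(6\nu)$;
\item[(iv)] if $P=P_2$, then $c\le t\,m(t)\le C$ for $t\ge1$, with $c>0$.
\end{enumerate}
If $P>P_2$, then $m(t)\to0$.
\end{thm}

The proof fills this section. Constants may now depend on the solution, and we use $\lesssim$ and $\asymp$ for bounds up to such constants. The energy is bounded, so $r$ and $\theta$ can be fixed for all times. \emph{We move the origin of $x$ to the midpoint of the beam.}

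Put $\cF(b)=a(\eta,b)+P\int b$. For $P\le P_2$ and $\zeta=h-h_*$, Section \ref{equil} gives
\begin{equation}\label{G}
\cF(b)=a(\zeta,b)+F_+b(0),\qquad G'=-D,\quad\text{where } G:=K+\tfrac12a(\zeta,\zeta)+F_+h(0,t).
\end{equation}
Indeed, $G$ differs from $E+P\int\eta$ by a constant.

Fix $\omega\in C_c^\infty(0,1)$ with $\omega\ge0$ and $\int_0^1\omega=1$. Write
\[
\av f=\av f_s=\int_s^{s+1}\omega(t-s)f(t)\,dt,\qquad \delta=\delta(s)=\int_s^{s+1}D .
\]
Then $\delta(s)\to0$. The boundary term in Lemma \ref{reynolds} equals $P\int b$. Applying that lemma to $\omega(t-s)g$ and using \eqref{flux}, we get, with $b=-g_x$,
\begin{equation}\label{avg}
|\av{\cF(b)}|\le\delta^{1/2}\Big(\|\omega\|\sup\|g\|_h+C\sup\cN(g)+C\|g_t\|_{L^2(s,s+1;L^2)}\Big),
\end{equation}
where the suprema are over $[s,s+1]$. Similarly, \eqref{entropy} and $K\le CD$ give
\begin{equation}\label{avgJ}
6\nu\frac d{ds}\av J+\av{Q(h)}=O\big(\delta^{1/2}(1+\av{S(h)^2}^{1/2})\big).
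\end{equation}

\subsection{Convergence to equilibrium}
Call $f\ge0$ a \emph{frozen state} if $f-1\in H_0^2$, if $\cA f$ is constant on each component of $\{f>0\}$, and if this constant is $-P$ on the components that contain an end of the beam.

Let $s_n\to\infty$. Since $h$ is bounded in $H^2$ and $h_t\in L^2(0,\infty;L^2)$, a subsequence of $h(s_n+\cdot)$ converges in $C([0,1];C^1)$ to a time-independent $f$. Use \eqref{avg} with fixed $g$ supported in $\{f>0\}$. As $g$ need not vanish at the ends of the beam, this shows that $f$ is a frozen state. For $P\ge P_1$ no frozen state is everywhere positive (see the appendix). Hence $m(t)\to0$, which proves the last assertion of the theorem.

\begin{lem}\label{conv}
If $P\le P_2$, then $G(t)\to0$.
\end{lem}

\begin{proof}
Since $\av J\ge0$, we can choose $s_n\to\infty$ along which $\liminf\frac d{ds}\av J\ge0$. By \eqref{Q} and \eqref{avgJ}, $\av{S(h)^2}$ is bounded and $\limsup\av{Q(h)}\le0$. Let $f$ be a limit as above. It belongs to $H^3(I)$ and is smooth where it is positive, so $f\in H^3$. By interpolation, $\av{\|h-f\|_{H^2(I)}^2}\to0$.

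Let $\rho\ge0$ be smooth, equal to $1$ outside $I$, and supported within distance $3r$ of the ends. Use \eqref{avg} with $b=\rho(h-f)$ and $g=-\int_0^xb$. This $g$ is supported where $h\ge1/2$, so $\av{\cF(b)}\to0$. Since $h-f\to0$ weakly in $H^2$ and strongly in $C^1$, it follows that $\av{\int\rho(h-f)_{xx}^2}\to0$.

Thus $\av{\|h-f\|_{H^2}^2}\to0$, and $Q(f)\le0$ by lower semicontinuity of $S$. Lemma \ref{rigid} gives $f=h_*$. Hence $\av G_{s_n}\to0$, and $G$ is nonincreasing.
\end{proof}

\begin{proof}[Proof of (i)]
Since $h\to h_*>0$ uniformly, $\inf m>0$. For $g=-\int_0^x\zeta$, Lemma \ref{reynolds} gives $|\cM(g)|\le CG$ and $\cM(g)'+\frac12a(\zeta,\zeta)\le CD$. As $K\le CD$, for small $\varepsilon$ the function $G+\varepsilon\cM(g)$ is comparable to $G$ and has derivative at most $-cG$.
\end{proof}

\subsection{Contact with positive curvature}
Let $P_1\le P<P_2$. Then $\kappa>0$, $h_*\asymp x^2$ and $G>0$. Lemma \ref{rigid} gives $Q(h_*)=-F\kappa$. In \eqref{entropy}, bound $CD^{1/2}S(h)$ by $\varepsilon S(h)^2+C_\varepsilon D$. For $\varepsilon<\alpha$ the form $Q-\varepsilon S^2$ is lower semicontinuous in $H^2$, and $h(t)\to h_*$. Integrating and letting $\varepsilon\to0$, we obtain
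\begin{equation}\label{Jsharp}
J(t)\le\Big(\frac{F\kappa}{6\nu}+o(1)\Big)t .
\end{equation}

\begin{lem}\label{shape}
Let $f_n>0$ converge to $h_*$ in $H^2$, with minimum $\mu_n$ at $x_n$. Assume that $S(f_n)$ is bounded, or that $\|f_n-h_*\|_{H^2}^2J(f_n)\to0$. Then $f_n\asymp\mu_n+(x-x_n)^2$ for large $n$, and
\[
\mu_n^{-1}f_n\big(x_n+(2\mu_n/\kappa)^{1/2}\xi\big)\to1+\xi^2\quad(\xi\in\mathbb R),\qquad \mu_nJ(f_n)^2\to2\pi^2/\kappa .
\]
\end{lem}

\begin{proof}
We have $x_n,\mu_n\to0$. Away from $0$, $f_n$ converges uniformly to a positive function. In the first case $f_n''\to h_*''$ uniformly on $I$, and Taylor's formula gives the first two claims.

In the second case put $\varepsilon_n=\|f_n-h_*\|_{H^2}$ and $z=x-x_n$. Then
\[
f_n(x)=\mu_n+\int_{x_n}^x(x-x')h_*''(x')\,dx'+O(\varepsilon_n|z|^{3/2}).
\]
Thus $f_n\lesssim\mu_n+\varepsilon_n^4+z^2$ and $J(f_n)\gtrsim(\mu_n+\varepsilon_n^4)^{-1/2}$. The hypothesis forces $\varepsilon_n^4=o(\mu_n)$, so the remainder is $o(\mu_n+z^2)$, and the first two claims hold again. The last claim follows by dominated convergence.
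\end{proof}

Call a sequence of integers $n\to\infty$ \emph{regular} if
\[
\int_n^{n+1}S(h)^2=O(1)\quad\text{and}\quad\delta(n)\le4G(n)/n .
\]
Along such a sequence we write $G=G(n)$, $\bar h=\av h_n$ and $\bar\zeta=\bar h-h_*$.

\begin{lem}\label{window}
Along a regular sequence, $h/\bar h\to1$ uniformly in $x$ and $t\in[n,n+1]$, and
\[
G\sim\tfrac12a(\bar\zeta,\bar\zeta)+F\bar h(0).
\]
\end{lem}

\begin{proof}
\emph{Step 1.} Choose $t_n\in[n,n+1]$ such that $f_n=h(t_n)$ has $S(f_n)=O(1)$. By Lemma \ref{shape} and \eqref{Jsharp}, $\min f_n\gtrsim n^{-2}$. We show that $h/f_n\to1$ uniformly. It suffices to consider points $y_n$ at which $\ell^2:=f_n(y_n)\to0$. For $|\xi|<1$ set
\[
U(\xi,t)=\ell^{-3}\int_{t_n}^tq(y_n+\ell\xi,\tau)\,d\tau,\qquad\text{so that}\quad -U_\xi=\ell^{-2}(h-f_n)(y_n+\ell\xi).
\]
Consider a subinterval of $[n,n+1]$, with endpoint $t_n$, on which $|U_\xi|\le1$. There $h(y_n+\ell\xi)\lesssim\ell^2$, hence
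\[
\iint U_t^2\lesssim\delta/\ell\lesssim n\delta\to0,\qquad \iint U_{\xi\xi\xi\xi}^2\lesssim\ell\to0 .
\]
Since $U(t_n)=0$, the embedding $H^{4,1}\subset C(H^2)$ applies with a constant independent of the length of the subinterval. It gives $\sup|U_\xi|=o(1)$. By continuity, this bound holds on all of $[n,n+1]$. The first claim follows.

\emph{Step 2.} Take $g(t)=\int_n^{n+1}\omega(s-n)\int_s^tq(\tau)\,d\tau\,ds$. Then $b=h-\bar h$ and $g_t=q$. By Step 1 and \eqref{flux}, all norms of $g$ in \eqref{avg} are $O(\delta^{1/2})$. Since $\av b=0$, we find $\av{a(b,b)}=\av{\cF(b)}=O(\delta)$. Therefore
\[
G=\av G+O(\delta)=\tfrac12a(\bar\zeta,\bar\zeta)+F\bar h(0)+O(\delta),
\]
and $\delta=o(G)$.
\end{proof}

\begin{lem}\label{loj}
Along a regular sequence,
\[
\frac{n\delta}G\ge3-\frac{Fm_*}{n^2G}-o(1)\ \text{ if }F>0,\qquad \frac{n\delta}G\ge\Big(\frac43-o(1)\Big)\Big(\frac{2n^{4/3}G}{km_*^2}\Big)^{3/4}\ \text{ if }F=0 .
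\]
\end{lem}

\begin{proof}
Set $\bar\cF(b)=a(\bar\zeta,b)+Fb(0)$. For time-independent $g$, \eqref{avg}, Lemma \ref{window} and Young's inequality give
\begin{equation}\label{dual}
\|\omega\|^2\delta\ge2\bar\cF(-g_x)-\big((1+o(1))\|g\|_{\bar h}+C\cN(g)\big)^2,
\end{equation}
where $\cN$ is now computed with $\bar h$. We can choose $\|\omega\|$ arbitrarily close to $1$. So it suffices to prove the lemma with $\|\omega\|^2\delta$ in place of $\delta$.

\emph{Step 1: two test functions.} Let $\mu=\bar h(x_0)=\min\bar h$, $z=x-x_0$ and $j=J(\bar h)$. The quantity $S(\bar h)$ is bounded, so Lemma \ref{shape} applies and $\bar h''\to h_*''$ uniformly on $I$. By convexity, $j\le(F\kappa/(6\nu)+o(1))n$. Since $h_*'(x_0)=-\bar\zeta'(x_0)$, we have $x_0^2\lesssim G$.

Let $b_0$ be the minimizer that defines $k$. It is even and $C^2$, with $b_0(0)=1$ and $a(b_0,b)=kb(0)$ for all $b\in H^2_0$. Define
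\begin{gather*}
c_0=\bar\zeta(x_0)/b_0(x_0),\qquad b_1=\bar\zeta-c_0b_0,\qquad c_1=b_1'(x_0)/\kappa,\\
g_0=-\int_{x_0}^xb_0,\qquad g_1=\frac{c_1\mu}3-\int_{x_0}^xb_1 .
\end{gather*}
The first function lifts the neck and the second moves it sideways. We have $\cN(g_0)\lesssim1$ and $\cN(g_1)\lesssim\|b_1\|_{H^2}$.

Write $g_1=-c_1\phi+g_2$ with $\phi=\kappa z^2/2-\mu/3$. Then $g_2$ and its first two derivatives vanish at $x_0$. Since $\bar h\gtrsim z^2$, Hardy's inequality gives $\|g_2\|_{\bar h}\lesssim\|b_1\|_{H^2}$.

The integrals over $\mathbb R$ of $1,\xi^2,\xi^4$ against $(1+\xi^2)^{-3}$ are $3\pi/8$, $\pi/8$, $3\pi/8$. Lemma \ref{shape} and dominated convergence therefore give
\begin{equation}\label{norms}
\|g_0\|_{\bar h}^2\sim3\sqrt2\pi\nu(\kappa\mu)^{-3/2},\qquad \|\phi\|_{\bar h}^2\sim4\nu j,\qquad \int\frac{g_0\phi}{\bar h^3}=o(\|g_0\|_{\bar h}\|\phi\|_{\bar h}).
\end{equation}
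The last relation holds because the limiting integrand is odd.

\emph{Step 2: the case $F>0$.} Here $\mu\lesssim G$, so $c_0=O(G)$ and $c_1=-(1+o(1))x_0$. Both $\bar h(0)-\mu$ and $h_*(x_0)$ equal $(\kappa/2+o(1))x_0^2$. With $R=\frac12a(\bar\zeta,\bar\zeta)+\frac12F\kappa x_0^2$, we deduce
\[
G=F\mu+R+o(G),\qquad \bar\cF(b_0)=F+o(1),\qquad \bar\cF(b_1)=2R+o(G).
\]
Put $\lambda=F/\|g_0\|_{\bar h}^2$. By \eqref{norms}, $\lambda\sim2\mu^{3/2}m_*^{-1/2}$. Using $g=\lambda g_0$ in \eqref{dual} shows that $\lambda\lesssim\delta\lesssim G/n$.

Now take $g=\lambda g_0+\frac3{2n}g_1$. Then $\cN(g)^2=o(G/n)$ and
\[
\|g\|_{\bar h}^2=F\lambda+\frac{9\nu jx_0^2}{n^2}+o(G/n)\le F\lambda+\frac{3R}n+o(G/n).
\]
Hence \eqref{dual} yields
\[
\|\omega\|^2\delta\ge2F\mu^{3/2}m_*^{-1/2}+3R/n-o(G/n).
\]
The arithmetic--geometric mean inequality gives $2\mu^{3/2}m_*^{-1/2}\ge3\mu/n-m_*/n^3$. This proves the first claim.

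\emph{Step 3: the case $F=0$.} Now $j=o(n)$, so \eqref{avg} with $g_1$ gives $|\bar\cF(b_1)|=o(G^{1/2})\|b_1\|_{H^2}$. On the other hand, $\bar\cF(b_1)=a(b_1,b_1)+kc_0b_1(0)$, where $c_0=O(G^{1/2})$ and $|b_1(0)|\lesssim|x_0|\|b_1\|_{H^2}$. Thus $\|b_1\|_{H^2}=o(G^{1/2})$.

Also $c_0=\mu+o(G^{1/2})$. It follows that $G\sim k\mu^2/2$ and $\bar\cF(b_0)\sim k\mu$. The best multiple of $g_0$ in \eqref{dual} gives
\[
\|\omega\|^2\delta\ge(1-o(1))\frac{k^2\mu^2(\kappa\mu)^{3/2}}{3\sqrt2\pi\nu}=\Big(\frac43-o(1)\Big)\Big(\frac\mu{m_*}\Big)^{3/2}G,
\]
which is the second claim.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
\emph{Step 1: upper bounds.} Set $(\varpi,y_*)=(2,Fm_*)$ if $F>0$, and $(\varpi,y_*)=(4/3,km_*^2/2)$ if $F=0$. We claim that
\begin{equation}\label{Gsharp}
\limsup_{t\to\infty}t^\varpi G(t)\le y_* .
\end{equation}
Let $Y_n=n^\varpi G(n)$ and $y>y_*$. Given $B>0$, call $n$ \emph{bad} if $\int_n^{n+1}S(h)^2>B$. There is $c\in(0,1)$, independent of $B$, such that $n\delta(n)/G(n)\ge\varpi+c$ whenever $n$ is large, is not bad, and has $Y_n\ge y$. Indeed, a sequence of exceptions would be regular and would contradict Lemma \ref{loj}. For these $n$ we get $\log(Y_{n+1}/Y_n)\le-c/n$. For all $n$ we have $\log(Y_{n+1}/Y_n)\le\varpi/n$.

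By \eqref{gap}, $[N,2N)$ contains at most $CN/B$ bad integers. So if $B$ and then $n_1$ are large, and $Y_n\ge y$ for $n_1\le n<n_2$,
\[
\log\frac{Y_{n_2}}{Y_{n_1}}\le-\frac c2\log\frac{n_2}{n_1}+\frac CB .
\]
Thus $Y_n<y$ infinitely often, and $\limsup Y_n\le ye^{C/B}$. Letting $B\to\infty$ and $y\to y_*$ proves \eqref{Gsharp}.

We have $Fh(0,t)\le G$ and $kh(0,t)^2\le a(\zeta,\zeta)\le2G$. Hence $h(0,t)$, and a fortiori $m(t)$, is at most $(m_*+o(1))t^{-2}$ if $F>0$, and at most $(m_*+o(1))t^{-2/3}$ if $F=0$.

\emph{Step 2: lower bound for $F>0$.} In both cases $GJ\to0$. So Lemma \ref{shape} applies to $h(t)$ along every sequence $t\to\infty$, and
\begin{equation}\label{mJ}
m(t)J(t)^2\to2\pi^2/\kappa .
\end{equation}
If $F>0$, then \eqref{Jsharp} gives $\liminf t^2m\ge m_*$. The limit of $J/t$ follows from \eqref{mJ}. This proves (iii).

\emph{Step 3: lower bound for $F=0$.} Here $h_*$ is smooth. Put $b_*=-(\theta h_*')'$. The function $b=-(\theta h_x)_x$ has mean zero, so
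\[
Q(h)=\cF(b)=a(\zeta,b_*)+Q(\zeta)\ge a(\zeta,b_*)+\alpha S(\zeta)^2-CG .
\]
By \eqref{Gsharp}, $G$ is integrable in time. So is $D^{1/2}$, because $\int_t^{2t}D^{1/2}\le(tG(t))^{1/2}\lesssim t^{-1/6}$. Therefore \eqref{entropy} gives
\[
6\nu J(t)\le C-\int_0^ta(\zeta,b_*)\lesssim t^{1/3}.
\]
By \eqref{mJ}, $m\gtrsim t^{-2/3}$. A minimum point $x_0$ of $h(t)$ satisfies $x_0^2\lesssim G\lesssim m$, so $h\gtrsim x^2$ by Lemma \ref{shape}.

The function $b_*+\kappa b_0$ is $O(x^2)$. Hence $g=-\int_0^x(b_*+\kappa b_0)$ has $\|g\|_h+\cN(g)$ bounded in time. Lemma \ref{reynolds} then shows that $\int_0^ta(\zeta,b_*+\kappa b_0)$ is bounded. Since $a(\zeta,b_0)=kh(0,t)$, Step 1 gives
\[
6\nu J(t)\le C+\kappa k\int_0^th(0,\tau)\,d\tau\le(3\kappa km_*+o(1))t^{1/3}.
\]
By \eqref{mJ}, $\liminf t^{2/3}m\ge8\pi^2\nu^2/(\kappa^3k^2m_*^2)=m_*$.
\end{proof}

\subsection{Contact with zero curvature}
Let $P=P_2$. Then $F>0$, $Q(h_*)=0$ and $h_*\asymp|x|^3$. Near $0$, $h_*\sim H_*(x):=F|x|^3/(12\alpha)$.

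Suppose that $G(t)\le\ell^3$ with $\ell$ small. Then $\|\zeta\|_{H^2}^2+\zeta(0)\lesssim\ell^3$, and $h(\pm\ell)>0$ implies $|\zeta_x(0)|\lesssim\ell^2$. So, for a fixed large $R$,
\begin{equation}\label{cubic}
|\zeta|\lesssim\ell^3+(\ell|x|)^{3/2},\qquad h\asymp|x|^3\ \text{ for }|x|\ge R\ell .
\end{equation}
The function $h_*'''$ jumps by $F/\alpha$ at $0$. Integration by parts in \eqref{Q}, and interpolation, give
\begin{equation}\label{Qcubic}
Q(h)=\alpha S(\zeta)^2-2F\zeta_{xx}(0)+O(\ell^{3/2}),\qquad 2F|\zeta_{xx}(0)|\le\frac\alpha4S(\zeta)^2+C\ell .
\end{equation}
With $\ell=G(s)^{1/3}$ we have $\delta(s)\le\ell^3$, and \eqref{avgJ} yields
\begin{equation}\label{Jcubic}
6\nu\frac d{ds}\av J+\frac\alpha2\av{S(\zeta)^2}\le C\ell .
\end{equation}

\begin{lem}\label{drop}
There is $c>0$ such that, for large $s$, $\delta(s)\le cG(s)^2$ implies $\frac d{ds}\av J\le-cG(s)^{1/3}$.
\end{lem}

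\begin{proof}
Otherwise there are $s_n\to\infty$ along which $\delta=o(\ell^6)$ and $\frac d{ds}\av J\ge-o(\ell)$, where $\ell=G(s_n)^{1/3}$. By \eqref{Jcubic}, \eqref{Qcubic} and \eqref{avgJ},
\[
\av{S(\zeta)^2}\lesssim\ell,\qquad \av{\alpha S(\zeta)^2-2F\zeta_{xx}(0)}\le o(\ell).
\]

\emph{Step 1: rescaling.} Set $Z_n(\xi,t)=\ell^{-3}\zeta(\ell\xi,s_n+t)$ for $t\in[0,1]$. This sequence is bounded in $L^\infty(H^2_{\rm loc})$ and in $L^2(\omega\,dt;H^3_{\rm loc})$. Moreover $\partial_tZ_n=-\partial_\xi(\ell^{-4}q)$. By \eqref{flux} and \eqref{cubic}, $\iint(\ell^{-4}q)^2d\xi\,dt\lesssim\delta$ on bounded sets. A subsequence therefore converges, locally uniformly and in $L^2(\omega\,dt;H^2_{\rm loc})$, to a time-independent $Z$. It satisfies $Z''\in H^1(\mathbb R)$ and
\begin{equation}\label{Zineq}
\alpha\int_{\mathbb R}(Z''')^2-2FZ''(0)\le0 .
\end{equation}
The function $H=H_*+Z$ is nonnegative, and positive for $|\xi|\ge R$. For $\Gamma\in C_c^\infty(\{H>0\})$, use $g=\ell\,\Gamma(x/\ell)$ in \eqref{avg}. As $\|g\|_h+\cN(g)\lesssim\ell^{-3}$, the limit is $\int_{\mathbb R}H''\Gamma'''=0$. So $H''''$ is constant on each component of $\{H>0\}$.

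\emph{Step 2: $Z=0$.} On the component unbounded to the right, $H''$ is a polynomial and $Z''\in L^2$. Hence $H''=F\xi/(2\alpha)$ there. Likewise $H''=-F\xi/(2\alpha)$ on the component unbounded to the left. In particular $H$ has zeros. By Lemma \ref{pocket} with $\beta=0$, $H''$ takes the same value at the first and the last zero. These are therefore $-d$ and $d$ for some $d\ge0$, and $Z''=0$ outside $(-d,d)$.

The left side of \eqref{Zineq} then equals $\alpha\int_{-d}^d\big((H''')^2-F^2/(4\alpha^2)\big)$. If $d>0$, this is positive by Lemma \ref{pocket}. Thus $d=0$ and $Z=0$.

\emph{Step 3: the outer region.} Let $\rho$ be smooth, equal to $0$ on $[-R,R]$ and to $1$ outside $[-2R,2R]$. Take $b=\rho(x/\ell)\zeta$ and $g=-\int_0^xb$. Then $\|b\|_{H^2}^2\lesssim\ell^3$. By \eqref{cubic} and Hardy's inequality,
\[
\|g\|_h^2\lesssim\ell^{-3}\int g^2/x^6\lesssim1,\qquad \cN(g)+\|g_t\|\lesssim1 .
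\]
So \eqref{avg} gives $\av{a(\zeta,b)}=O(\delta^{1/2})=o(\ell^3)$. By Step 2, $\av{\|\zeta-b\|_{H^2}^2}$ and $\av{h(0)}$ are $o(\ell^3)$. Also $\av K\lesssim\delta$. Hence $\av G=o(\ell^3)$, whereas $\av G\ge\ell^3-\delta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (iv)]
Lemma \ref{drop} and \eqref{Jcubic} show that, for $s\ge s_0$,
\[
\frac d{ds}\av J\le-cG(s)^{1/3}+C\delta(s)G(s)^{-5/3}\le-cG(s)^{1/3}+C\int_s^{s+1}DG^{-5/3}.
\]
Integrate over $[s_0,t-1]$, and use $\av J\ge0$ and $G'=-D$. We get
\[
c(t-1-s_0)G(t)^{1/3}\le C+CG(t)^{-2/3}.
\]
Thus $G\lesssim1/t$, and $m\le G/F\lesssim1/t$.

By \eqref{entropy} and \eqref{Qcubic}, $(6\nu J+\cM)'\lesssim G^{1/3}+D^{1/2}+D$, so $J\lesssim t^{2/3}$. Use \eqref{cubic} with $\ell\asymp t^{-1/3}$. A minimum point $x_0$ of $h(t)$ satisfies $|x_0|\lesssim\ell$. For $|x-x_0|\le\ell$, Taylor's formula gives $h\le m+C(\ell|x-x_0|)^{3/2}$. Hence $h\le2m$ on an interval of length $cm^{2/3}/\ell$. It follows that $m^{-1/3}\ell^{-1}\lesssim J\lesssim\ell^{-2}$, that is, $m\gtrsim1/t$.
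\end{proof}

\section{Appendix}
Here the beam again occupies $(0,L)$.

\subsection{The steady beam equation}
\begin{lem}\label{ode}
Let $d>0$.
\begin{enumerate}
\item[(a)] If $\cA w=0$ on $(0,d)$, $w(0)=w'(0)=0$ and $w(d)>0\ge w'(d)$, then $w'''<0$ on $[0,d]$ and $w''(0)>0>w''(d)$.
\item[(b)] The solution $V_d\in H_0^2(0,d)$ of $\cA V_d=1$ is symmetric about $d/2$, with $V_d''(d)>0>V_d''(d/2)$ and $\alpha V_d'''(d)=d/2$.
\item[(c)] If $\cA f=-P<0$ on $(0,d)$ and $f'(0)=f'(d)=0\le f''(d)$, then $f''(0)<0$, and $f'<0$ on $(0,d)$. If also $f'''(d)\le0$, then $f''$ is concave.
\end{enumerate}
\end{lem}

\begin{proof}
If a nonzero solution of $\alpha v''=\beta v$ has a zero, then $v'$ never vanishes. In (a), $w''$ is such a solution, and it takes a positive value followed by a negative one. This proves (a).

In (b), symmetry follows from uniqueness. The function $V_d''''$ is a symmetric solution of the same equation, with integral $d/\alpha$, so it is positive. Thus $V_d''$ is symmetric and strictly convex, and it has mean zero. This proves (b).

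In (c), $z=f''$ has mean zero and $\alpha z''=\beta z-P$. It has no nonpositive interior local minimum. Hence $z<0$ on some $[0,x_1)$ and $z>0$ on $(x_1,d)$, which gives the first two claims. Next, $z''(0)<0$ and $z''$ solves $\alpha v''=\beta v$. If $z''$ became positive, then $\beta z'(d)=\alpha z'''(d)>0$, contrary to $f'''(d)\le0$.
\end{proof}

We can now justify Section \ref{equil}. We have $H_P=H_0-PV_{L/2}$. By (b), $F$ increases and $\kappa$ decreases with $P$. By (a) applied to $1-H_0$, $F<0$ at $P=0$, so $P_1>0$.

At $P_1$ the symmetric extension of $H_P$ is $C^3$, and therefore equals $1-P_1V_L$. By (b), $\kappa>0$ at $P_1$, so $P_1<P_2$. By (c), $H_P$ decreases strictly from $1$ to $0$ for $P_1\le P\le P_2$. In particular $0\le V_L\le1/P_1=V_L(L/2)$, and $1-PV_L$ is everywhere positive exactly when $P<P_1$.

Finally, for $0<P\le P_2$, all hypotheses of (c) hold for $h_*$ on $(0,L/2)$. Concavity of $h_*''$ gives
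\begin{equation}\label{concave}
h_*''(d)+(L/2-d)h_*'''(d)\ge h_*''(L/2)\ge0\qquad(0<d<L/2).
\end{equation}

\subsection{Frozen states}
\begin{lem}\label{pocket}
Let $f\in H^3(d,d')$ be nonnegative, with $f=f'=0$ at $d$ and $d'$. Assume that $\cA f$ is constant on each component of $\{f>0\}$. Then $f''(d)=f''(d')$. If this value $\kappa_0$ is positive, then $\int_d^{d'}(f''')^2>4\kappa_0^2/(d'-d)$.
\end{lem}

\begin{proof}
On each component, $f$ is symmetric by Lemma \ref{ode}(b), so $f'''$ has integral zero there. Also $f'''=0$ almost everywhere on $\{f=0\}$. This proves the first claim. Since $f''$ has mean zero, it takes a negative value when $\kappa_0>0$. Apply the Cauchy--Schwarz inequality on each side of such a point.
\end{proof}

\begin{lem}\label{rigid}
Let $P\le P_2$, and let $f\in H^3$ be a frozen state whose zeros lie in the interior of $I$. If $Q(f)\le0$, then $f=h_*$. Moreover, $Q(h_*)=-F\kappa$ for $P_1\le P\le P_2$.
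\end{lem}

\begin{proof}
If $f>0$, then $f=1-PV_L$, so $P<P_1$ and $f=h_*$. Otherwise let $d\le d'$ be the first and last zeros of $f$. Integrating by parts on $(0,d)$ and $(d',L)$ in the first line of \eqref{Q}, we find
\begin{equation}\label{Qf}
Q(f)=\alpha f''(d)f'''(d^-)-\alpha f''(d')f'''(d'^+)+\int_d^{d'}\big(\alpha(f''')^2+\beta(f'')^2\big).
\end{equation}
This gives the value of $Q(h_*)$. Since $f\ge0$, we have $f''(d)\ge0$, with strict inequality if $f'''(d^-)>0$.

\emph{The case $P\le0$.} Suppose that $f'''(d^-)\le0$. Solving $\alpha z''=\beta z-P$ backwards from $d$, with $z=f''$, gives $f''\ge0$ on $(0,d)$. This contradicts $f(0)=1$, $f'(0)=0$ and $f(d)=0$. So the first term of \eqref{Qf} is positive. The same holds for the second, and $Q(f)>0$.

\emph{The case $P>0$.} By Lemma \ref{pocket}, $f''(d)=f''(d')=:\kappa_0$. On the two outer intervals the quantity
\[
\alpha f'''f'-\tfrac\alpha2(f'')^2-\tfrac\beta2(f')^2+Pf
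\]
is constant. Hence $f''(0)^2=f''(L)^2=\kappa_0^2+2P/\alpha$, and $f''(0)=f''(L)$ by Lemma \ref{ode}(c).

If $d<L-d'$, then by Lemma \ref{ode}(c) the function $w(x)=f(L-x)-f(x)$ satisfies the hypotheses of Lemma \ref{ode}(a) on $(0,d)$. This contradicts $w''(0)=0$. The case $d>L-d'$ is symmetric. So $d'=L-d$, and the two outer pieces of $f$ are mirror images.

If $d=L/2$, then $f$ is the symmetric extension of $H_P$. It equals $h_*$ when $P\ge P_1$, and it has $Q(f)=-F\kappa>0$ when $P<P_1$.

If $\lambda:=L/2-d>0$, apply Lemma \ref{ode}(a) to $h_*-f$ on $(0,d)$. Together with \eqref{concave}, it gives $\kappa_0+\lambda f'''(d^-)>0$. In particular $\kappa_0>0$, whatever the sign of $f'''(d^-)$. By \eqref{Qf} and Lemma \ref{pocket},
\[
Q(f)\ge2\alpha\kappa_0\big(f'''(d^-)+\kappa_0/\lambda\big)>0 .
\]
Hence $h_*$ is the only possibility.
\end{proof}

\end{document}
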